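\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lat}[1]{{\triangleright_{#1}}}
\newcommand{\Lat}[1]{{\blacktriangleright_{#1}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\isect}{{\textstyle\bigcap}}

\title{Infinitesimal Clocks for Guarded Computational Type Theory}
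\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sterling and Harper proved canonicity at the booleans for a dependent type theory with clocks, clock irrelevance and an ordinary hierarchy of universes. We extend their theorem in two directions. The theory is larger: clocks form a type and can be multiplied, and each later modality commutes, as an equality of types, with every connective except the inductive ones. The conclusion is stronger: in any context of clocks, and beneath any number of later modalities, a program inhabits a type built without clocks or universes if and only if it does so in Allen's ordinary semantics. The exceptions for inductive types and for universes are both necessary.

The proof requires a new model. We show that in Sterling and Harper's model the later modality does not commute with function types, contrary to one of their rules. In ours, a world is a Weil algebra, a clock is a nilpotent element, and a tick is the quotient by its annihilator.
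\end{abstract}

\section{Introduction}

The type of a stream transformer can record how much input it needs. Write $u=_n u'$ when two streams agree in their first $n$ entries. A transformer $f$ is \emph{causal} when
\begin{equation}\label{eq:causal}
u=_n u'\ \Rightarrow\ f(u)=_n f(u').
\end{equation}
Nakano's later modality \cite{nakano} enforces such conditions by typing. An element of $\Lat{}A$ is an element of $A$ that may be inspected one step from now, and every function $\Lat{}A\to A$ has a fixed point. The solution of $S=\s{Bool}\times\Lat{}S$ is a type of streams whose transformers are causal.

\paragraph{Clocks.}
To admit productive programs that are not causal, Atkey and McBride \cite{am} index the modality by clocks $k$ and allow quantification over them. Two laws govern the quantifier. It is \emph{irrelevant} when $k$ does not occur in its body, and it \emph{forces} a delay on $k$, identifying $\forall k.\,\Lat{k}A$ with $\forall k.\,A$.

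\paragraph{Moving a delay through a type.}
In the topos of trees, the standard model with one clock \cite{bmss}, the logical modality satisfies
\begin{equation}\label{eq:imp}
\lat{}(\phi\Rightarrow\psi)\ \Leftrightarrow\ (\lat{}\phi\Rightarrow\lat{}\psi).
\end{equation}
For types as specifications of untyped programs, this says that $\Lat{}(A\to B)$ and $\Lat{}A\to\Lat{}B$ are the same type. A delayed function can then be introduced by ordinary abstraction over a delayed argument.

\subsection{Canonicity in the presence of clocks}

Sterling and Harper \cite{sh} ask for a dependent type theory with three properties:
\begin{enumerate}
\item closed programs of boolean type evaluate to booleans;
\item one cumulative hierarchy of universes is closed under all connectives, including delays and clock quantifiers;
\item clock quantification is irrelevant.
\end{enumerate}
They construct Allen's semantics \cite{allen} inside a presheaf topos and read the clock quantifier as an intersection. Their rules also include the commutation of $\Lat{k}$ with dependent function types, which they derive from~\eqref{eq:imp}.

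However, both \eqref{eq:imp} and that rule are false in their topos (Section~\ref{sec:names}). Their canonicity theorem therefore does not apply to derivations that use the rule. The difficulty is general: whenever clocks are names whose equality is unaffected by ticking, \eqref{eq:imp} contradicts L\"ob induction and forcing.

\subsection{Infinitesimal clocks}

We keep the three properties above and obtain the following.
\begin{enumerate}
\item \emph{A model of all the laws} (Theorem~\ref{thm:laws}). In the topos of functors on Weil algebras, the nilpotent elements are clocks whose modalities commute with $\wedge,\vee,\Rightarrow,\forall$ and with one another, and satisfy L\"ob induction and forcing. To our knowledge this is the first model of forcing together with~\eqref{eq:imp}.

\item \emph{A larger theory} (Theorem~\ref{thm:rules}). The rules of \cite{sh} are valid, in the reading given in Section~\ref{sec:rules}. Moreover, clocks form a small type, and $\Lat{K}\Lat{L}A=\Lat{K\cdot L}A$. Delay commutes with function, pair, intersection, subset, equality and coinductive types, and delaying an entire sequent is an invertible rule. Untyped conversion is a congruence, a feature left open in \cite{sh}.

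\item \emph{Exact canonicity at every standard type} (Theorem~\ref{thm:canon}). Call a type \emph{standard} if it belongs to Allen's semantics without clocks, delays or universes. In any clock context and beneath any string of delays, the inhabitants of a standard type are exactly its inhabitants in Allen's sense. The theorem of \cite{sh} is one implication in the case of booleans, with no clocks and no delays.

\item \emph{Sharpness} (Proposition~\ref{prop:sharp}). Delay cannot commute with W-types, and both implications of exact canonicity fail once universes are admitted.
\end{enumerate}
The internal construction of the type system, the use of intersections, and the negative definition of functions and pairs are taken from \cite{sh}. Our metatheory is classical set theory, and the proofs have not been mechanized.

\section{Programming with Infinitesimal Clocks}\label{sec:prog}

There is one sort of untyped terms. Their \emph{constructors} are
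\begin{gather*}
\lambda x.M,\quad \langle M,N\rangle,\quad \star,\quad \s{tt},\quad \s{ff},\quad \s{ze},\quad \s{su}(M),\quad \text{clock constants }\kappa,\\
\s{Void},\quad \s{Unit},\quad \s{Bool},\quad \s{Nat},\quad \Clock,\quad \U_i,\quad \s{Eq}(A,M,N),\quad \Lat{K}A,\quad Q(A,B).
\end{gather*}
Here $K$ is an arbitrary term, and $Q$ ranges over $\Pi,\Sigma,\isect,\s{Sub},\s{W},\s{M}$. These form dependent functions, pairs, intersections, subsets, well-founded trees and arbitrary trees. The remaining operators are given with their reductions:
\begin{gather*}
(\lambda x.M)\,N\to M[N/x],\qquad \fst\langle M,N\rangle\to M,\qquad \snd\langle M,N\rangle\to N,\\
\s{if}(\s{tt};M;N)\to M,\qquad \s{if}(\s{ff};M;N)\to N,\qquad \fix x.M\to M[\fix x.M/x],\\
\s{ifze}(\s{ze};N;x.N')\to N,\qquad \s{ifze}(\s{su}(M);N;x.N')\to N'[M/x],\qquad \kappa\cdot\kappa'\to\kappa\kappa'.
\end{gather*}
The clock constants will be the nilpotent elements of a commutative ring, and $\kappa\kappa'$ is their product in that ring. A \emph{formal term} is a term whose only clock constant is $0$.

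We write $Q(x:A)B$ for $Q(A,\lambda x.B)$, use $\to$ and $\times$ for the non-dependent forms, and abbreviate $\isect(k:\Clock)A$ to $\isect k.A$. The two clock quantifiers of \cite{sh} are the instances of $\Pi$ and $\isect$ with domain $\Clock$.

\paragraph{Conversion and evaluation.}
Reduction is allowed in any subterm, and $\equiv$ is the congruence it generates. The rules form a combinatory reduction system which is \emph{orthogonal} (left-linear and non-overlapping) and \emph{left-normal} (in each left-hand side, function symbols precede metavariables). We use two theorems of Klop \cite[Chapter II]{klop}. Orthogonal systems are confluent. In left-normal orthogonal systems, leftmost-outermost reduction reaches the normal form of every term that has one.

We call leftmost-outermost reduction \emph{evaluation}. On a closed term convertible to a boolean it consists entirely of weak head steps, since a term with no weak head redex retains its outermost operator under all further reduction.

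\paragraph{Streams.}
Our running examples are
\[
S_K:=\fix X.\ \s{Bool}\times\Lat{K}X,\qquad
\s{evens}:=\fix f.\ \lambda u.\ \langle\fst u,\ f(\snd(\snd u))\rangle .
\]
Although $\s{evens}$ is not causal, we will see that it has the type $\isect k.\,(S_k\to S_{k\cdot k})$.

\section{Mathematical Meaning Explanation}

\subsection{The semantic universe}

Fix a field $\F$. A \emph{Weil algebra} is a finite-dimensional commutative $\F$-algebra $W=\F\oplus\mathfrak m_W$, where $\mathfrak m_W$ is an ideal of nilpotent elements. Weil algebras and their homomorphisms form an essentially small category, in which $\F$ is both initial and terminal. Let $\mathcal S$ be the topos of covariant set-valued functors on this category. It is familiar from synthetic differential geometry \cite{kock}.

The object of clocks is $\K(W):=\mathfrak m_W$. For nonzero $\kappa\in\mathfrak m_W$, put
\[
\Ann(\kappa):=\{a\in W\mid \kappa a=0\},\qquad W_\kappa:=W/\Ann(\kappa).
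\]
This is again a Weil algebra. We define the modality by its forcing clause, with parameters transported along $W\to W_\kappa$:
\[
W\Vdash\lat{\kappa}\phi\quad\text{iff}\quad \kappa=0\ \text{ or }\ W_\kappa\Vdash\phi .
\]
For instance, at $\F[x_1,\dots,x_m]/(x_1^{n_1+1},\dots,x_m^{n_m+1})$ the clock $x_j$ has $n_j$ ticks left, and a tick lowers $n_j$ by one. These are the customary worlds. The additional worlds allow two distinct clocks to become equal after a tick: $\lat{\kappa}(\kappa=\kappa')$ holds exactly when $\kappa(\kappa-\kappa')=0$.

Call an object $Y$ \emph{total} if each $Y(W)$ is nonempty and $Y$ takes surjections to surjections. The constant functor $\N$ is total.

\begin{theorem}\label{thm:laws}
The following hold in the internal logic of $\mathcal S$, for $\kappa,\kappa':\K$.
\begin{enumerate}
\item[(L1)] $\phi\Rightarrow\lat{\kappa}\phi$, and $\lat{\kappa}$ preserves $\wedge$ and $\vee$. In particular it is monotone.
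\item[(L2)] $\lat{\kappa}(\phi\Rightarrow\psi)\Leftrightarrow(\lat{\kappa}\phi\Rightarrow\lat{\kappa}\psi)$.
\item[(L3)] $\lat{\kappa}\forall y{:}Y.\,\phi(y)\Leftrightarrow\forall y{:}Y.\,\lat{\kappa}\phi(y)$, for every object $Y$ of $\mathcal S$.
\item[(L4)] $\lat{\kappa}\exists y{:}Y.\,\phi(y)\Leftrightarrow\exists y{:}Y.\,\lat{\kappa}\phi(y)$, for every total $Y$.
\item[(L5)] $(\lat{\kappa}\phi\Rightarrow\phi)\Rightarrow\phi$.
\item[(L6)] $(\forall\kappa{:}\K.\,\lat{\kappa}\phi(\kappa))\Rightarrow\forall\kappa{:}\K.\,\phi(\kappa)$.
\item[(L7)] $\lat{\kappa}\lat{\kappa'}\phi\Leftrightarrow\lat{\kappa\kappa'}\phi$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app}. Note also that $\K$ has the global element $0$. We reason in the internal logic except where a world is named.

\subsection{Programs}

Let $\Prog(W)$ be the set of closed terms with clock constants from $\mathfrak m_W$, modulo $\equiv$. Homomorphisms act on the constants, which preserves reduction, so $\Prog$ is an object of $\mathcal S$. A formal term $M$ with $n$ free variables defines a morphism $\Prog^n\to\Prog$, written $\gamma\mapsto M\gamma$. The \emph{erasure} $m^0\in\Prog(\F)$ of a program is its image under $W\to\F$, obtained by replacing each clock constant with $0$.

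\begin{lemma}\label{lem:prog}\leavevmode
\begin{enumerate}
\item The constructors other than $\lambda$ are injective and have disjoint images. In particular $\K$ is a subobject of $\Prog$.
\item $\Prog$ is total.
\item Let $h$ be a constructor other than $\lambda$ or a clock constant. If $m\in\Prog(W)$ and $m^0=h(n_1,\dots,n_r)$, then $m=h(m_1,\dots,m_r)$ with $m_j^0=n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds at each world by confluence, because no redex has a constructor at its root. For part 2, a surjection of Weil algebras is surjective on nilpotents, and hence on terms. For part 3, a term and its erasure have redexes in the same positions, so every reduction of the erasure lifts to the term. By confluence $m^0$ reduces to some $h(\vec n')$ with $n'_j\equiv n_j$. Lift this reduction.
\end{proof}

\subsection{Type formers on relations}

Put $\Rel:=\Omega^{\Prog\times\Prog}$. For $\cA:\Rel$ and $\cB:\Rel^{\Prog}$ define
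\begin{align*}
\Pi(\cA,\cB)(m,m')&:=\forall a,a'.\ \cA(a,a')\Rightarrow\cB_a(m\,a,\,m'a'),\\
\Sigma(\cA,\cB)(m,m')&:=\cA(\fst m,\fst m')\wedge\cB_{\fst m}(\snd m,\snd m'),\\
\isect(\cA,\cB)(m,m')&:=\forall a,a'.\ \cA(a,a')\Rightarrow\cB_a(m,m'),\\
\s{Sub}(\cA,\cB)(m,m')&:=\cA(m,m')\wedge\exists b.\ \cB_m(b,b).
\end{align*}
Let $F=F_{\cA,\cB}$ be the monotone operator $F(X):=\Sigma(\cA,\,a\mapsto\Pi(\cB_a,\,b\mapsto X))$. Define $\s W(\cA,\cB)$ to be its least fixed point $\mu F$, and put $\s M(\cA,\cB):=\bigcap_{n:\N}F^n(\top)$. Since $F$ preserves inhabited intersections, the latter is its greatest fixed point. We apply $\lat{\kappa}$ to relations and to families of relations pointwise.

A \emph{PER} is a symmetric, transitive relation. Call $(\cA,\cB)$ a \emph{family} if $\cA$ is a PER and, whenever $\cA(a,a')$, the relation $\cB_a$ is a PER equal to $\cB_{a'}$.

\begin{lemma}\label{lem:per}
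If $(\cA,\cB)$ is a family, then each $Q(\cA,\cB)$ is a PER, and it depends only on those $\cB_a$ with $\cA(a,a)$.
\end{lemma}

\begin{proof}
For the first four formers this is read from the definitions. Hence $F$ preserves PERs and depends only on the stated $\cB_a$, which settles $\s M$. Since $F(X^{\mathrm{op}})=F(X)^{\mathrm{op}}$, the relation $\mu F$ is symmetric.

For transitivity, let $Y(m,m')$ mean $\forall m''.\ \mu F(m',m'')\Rightarrow\mu F(m,m'')$. Suppose $F(Y)(m,m')$ and $\mu F(m',m'')$. The three first components are related by $\cA$. If $\cB_{\fst m}(b,b')$, then $Y((\snd m)\,b,(\snd m')\,b)$ and $\mu F((\snd m')\,b,(\snd m'')\,b')$, so $\mu F((\snd m)\,b,(\snd m'')\,b')$. Thus $\mu F(m,m'')$. This proves $F(Y)\subseteq Y$, and so $\mu F\subseteq Y$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $Q\neq\s W$ and arbitrary $\cA,\cB$, we have $\lat{\kappa}Q(\cA,\cB)=Q(\lat{\kappa}\cA,\lat{\kappa}\cB)$.
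\end{lemma}

\begin{proof}
The first four formers use only $\wedge$, $\Rightarrow$ and quantifiers over the total object $\Prog$, so (L1)--(L4) apply. It follows that $\lat{\kappa}F(X)=F'(\lat{\kappa}X)$, where $F'=F_{\lat{\kappa}\cA,\lat{\kappa}\cB}$. By induction $\lat{\kappa}F^n(\top)=F'^n(\top)$, and (L3) gives the case of $\s M$.
\end{proof}

\subsection{The universe hierarchy}

For $\sigma\subseteq\Prog\times\Rel$, let $c(\sigma)$ be the least $\tau\supseteq\sigma$ closed under the following clauses.
\begin{enumerate}
\item[(B)] $\tau$ pairs $\s{Void},\s{Unit},\s{Bool},\s{Nat},\Clock$ with the diagonal relations on, respectively, $\emptyset$, $\{\star\}$, $\{\s{tt},\s{ff}\}$, the numerals $\s{su}^n(\s{ze})$, and $\K$.
\item[(Q)] Suppose $(A,\cA)\in\tau$, and that $\cA(a,a')$ implies $(B\,a,\cB_a)\in\tau$ and $(B\,a',\cB_a)\in\tau$. Then $(Q(A,B),Q(\cA,\cB))\in\tau$.
\item[(E)] If $(A,\cA)\in\tau$, $\cA(a,a)$ and $\cA(b,b)$, then $(\s{Eq}(A,a,b),\{(m,m')\mid\cA(a,b)\})\in\tau$.
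\item[(D)] If $\kappa:\K$ and $\lat{\kappa}((A,\cA)\in\tau)$, then $(\Lat{\kappa}A,\lat{\kappa}\cA)\in\tau$.
\end{enumerate}
The clauses are monotone in $\tau$. By the Knaster--Tarski theorem, $c(\sigma)$ exists, and each of its members comes from $\sigma$ or from a clause. By recursion on $i$, define
\[
\tau_i:=c(\{(\U_j,\approx_j)\mid j<i\}),\qquad
A\approx_iA':=\exists R.\ (A,R)\in\tau_i\wedge(A',R)\in\tau_i .
\]
Then $\tau_i\subseteq\tau_{i+1}$.

\begin{lemma}\label{lem:fun}
If $(T,R)\in\tau_i$, then $R$ is a PER, and it is the only relation paired with $T$ in $\tau_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, so that $\approx_j$ is a PER for $j<i$. Let $\tau'\subseteq\tau_i$ consist of the pairs with the stated property. It suffices to show that $\tau'$ contains the universes and is closed under the clauses. By Lemma~\ref{lem:prog}(1), two pairs in $\tau_i$ with the same first component come from the same clause, applied to the same programs. This settles the universes, (B) and (E).

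Suppose the premises of (Q) hold in $\tau'$. Then $\cA$ is a PER. If $\cA(a,a')$, symmetry shows that $B\,a'$ is paired with both $\cB_a$ and $\cB_{a'}$, so these are equal PERs. Thus $(\cA,\cB)$ is a family. Any other witnesses $(\cA',\cB')$ in $\tau_i$ satisfy $\cA'=\cA$, and $\cB'_a=\cB_a$ whenever $\cA(a,a)$. Lemma~\ref{lem:per} concludes this case.

For (D), suppose $\lat{\kappa}((A,\cA)\in\tau')$ and $\lat{\kappa}((A,\cA')\in\tau_i)$. By (L1), it holds under $\lat{\kappa}$ that $\cA$ is a PER equal to $\cA'$. By (L1) again, $\lat{\kappa}\cA$ is a PER equal to $\lat{\kappa}\cA'$.
\end{proof}

Write $\Ty_i(A)$ for $A\approx_iA$, and $A\approx A'$ for $\exists i.\ A\approx_iA'$. For any program $A$, put
\[
\sem{A}(m,m'):=\exists i,R.\ (A,R)\in\tau_i\wedge R(m,m').
\]
By Lemma~\ref{lem:fun} and the inclusions between levels, $\Ty_i(A)$ is equivalent to $(A,\sem A)\in\tau_i$. Also, $A\approx_iA'$ says that $\Ty_i(A)$, $\Ty_i(A')$ and $\sem A=\sem{A'}$. Finally, $\sem{\U_i}$ is $\approx_i$.

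\begin{lemma}[Inversion]\label{lem:inv}\leavevmode
\begin{enumerate}
\item $\Ty_i(Q(A,B))$ holds iff $\Ty_i(A)$ and $\forall a,a'.\ \sem A(a,a')\Rightarrow B\,a\approx_iB\,a'$. In that case $\sem{Q(A,B)}=Q(\sem A,\,a\mapsto\sem{B\,a})$.
\item $\Ty_i(\s{Eq}(A,a,b))$ holds iff $\Ty_i(A)$, $\sem A(a,a)$ and $\sem A(b,b)$. In that case its relation is $\{(m,m')\mid\sem A(a,b)\}$.
\item $\Ty_i(\Lat{\kappa}A)$ holds iff $\lat{\kappa}\Ty_i(A)$. In that case $\sem{\Lat{\kappa}A}=\lat{\kappa}\sem A$.
\end{enumerate}
\end{lemma}

\begin{proof}
From left to right, invert the clause and use Lemma~\ref{lem:fun}. Conversely, apply the clause with $\cA=\sem A$ and $\cB_a=\sem{B\,a}$; this also identifies the relation. In part 3, both arguments take place under the monotone operator $\lat{\kappa}$.
\end{proof}

We abbreviate $A\approx A'\wedge\sem A(m,m')$ to $E(A,A';m,m')$.

\begin{lemma}\label{lem:later}
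For $\kappa:\K$,
\begin{align*}
\Lat{\kappa}A\approx_i\Lat{\kappa}A'&\ \Leftrightarrow\ \lat{\kappa}(A\approx_iA'),\\
E(\Lat{\kappa}A,\Lat{\kappa}A';m,m')&\ \Leftrightarrow\ \lat{\kappa}E(A,A';m,m').
\end{align*}
\end{lemma}

\begin{proof}
Both sides of the first equivalence imply $\lat{\kappa}(\Ty_i(A)\wedge\Ty_i(A'))$. Given this, the left side says $\lat{\kappa}\sem A=\lat{\kappa}\sem{A'}$, and the right side says $\lat{\kappa}(\sem A=\sem{A'})$. Equality of relations is a universally quantified bi-implication, so these agree by (L1)--(L3). The second equivalence follows from the first, using Lemma~\ref{lem:inv}(3), (L1), and (L4) for $\N$.
\end{proof}

\subsection{Meaning explanation}

Contexts and judgments consist of formal terms. For a context $\Gamma$ we define a relation $\sim$ on tuples of programs. The empty tuples are related, and in $\Gamma,x:A$ we put
\[
(\gamma,a)\sim(\gamma',a'):=\gamma\sim\gamma'\wedge E(A\gamma,A\gamma';a,a').
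\]
By induction this is a PER. The judgment $\Gamma\vDash M\doteq M'\in A$ means that the following is valid in $\mathcal S$:
\[
\forall\gamma,\gamma'.\ \gamma\sim\gamma'\Rightarrow E(A\gamma,A\gamma';M\gamma,M'\gamma').
\]
We write $M\in A$ for $M\doteq M\in A$. This is the pairwise style of functionality known from the Nuprl literature \cite{kopylov}. It needs no separate judgment of context validity.

\paragraph{Standard types.}
Carry out the construction of $c(\emptyset)$ in ordinary sets, over the programs $\Prog(\F)$, omitting $\Clock$ and clause (D). The result is Allen's semantics for the lowest universe, with our choice of connectives. The proof of Lemma~\ref{lem:fun} applies to it. We call its types \emph{standard} and write $|A|$ for their PERs. They may be computed by arbitrary programs, for instance by recursion on numerals.

For a relation $R$ on $\Prog(\F)$, let $\widehat R$ be the relation in $\mathcal S$ given by $W\Vdash\widehat R(m,m')$ iff $R(m^0,m'^0)$. For a family of relations $\cB$, put $\widehat\cB_a:=\widehat{\cB_{a^0}}$.

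\begin{lemma}\label{lem:hat}
For every former $Q$, we have $Q(\widehat\cA,\widehat\cB)=\widehat{Q(\cA,\cB)}$.
\end{lemma}

\begin{proof}
Erasure is surjective at each world, commutes with the term operators, and is unchanged by passing to another world. Consider formulas built from $\widehat\cA$, $\widehat\cB$ and further relations $\widehat X$, using $\wedge$, $\Rightarrow$ and quantifiers over $\Prog$. By induction, such a formula is forced of some programs iff its unhatted version is true of their erasures. This handles the first four formers. It also gives $F(\widehat X)=\widehat{F_0(X)}$, where $F_0=F_{\cA,\cB}$ is formed in sets and $F=F_{\widehat\cA,\widehat\cB}$. The case of $\s M$ follows, since $X\mapsto\widehat X$ preserves $\top$ and intersections.

For $\s W$, the relation $\widehat{\mu F_0}$ is a fixed point of $F$, so it contains $\mu F$. Conversely, let $X$ be the union of all relations $R$ with $\widehat R\subseteq\mu F$. Then $\widehat X\subseteq\mu F$, and so $\widehat{F_0(X)}=F(\widehat X)\subseteq\mu F$. Hence $F_0(X)\subseteq X$, which gives $\mu F_0\subseteq X$.
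\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
If $T\in\Prog(W)$ and $T^0$ is standard, then $W$ forces $\Ty_0(T)$ and $\sem T=\widehat{|T^0|}$.
\end{lemma}

\begin{proof}
We use induction on the generation of the standard type $T^0$, for all $W$ and $T$ at once. If $T^0$ is a base type, then $T$ is the same base type by Lemma~\ref{lem:prog}(3). By the same lemma, a program equals $\star$, a given boolean or a given numeral iff its erasure does.

Suppose $T^0=Q(A_0,B_0)$, with witnesses $\cA,\cB$. Then $T=Q(A,B)$ with $A^0=A_0$ and $B^0=B_0$. By induction $A$ is a type of level $0$ with relation $\widehat\cA$. Let $W\to V$ be any map, and let $a,a'\in\Prog(V)$ be related by $\widehat\cA$. The erasures of $B\,a$ and $B\,a'$ are $B_0\,a^0$ and $B_0\,a'^0$, which the premises of (Q) pair with $\cB_{a^0}$. By induction, $B\,a$ and $B\,a'$ are types of level $0$ at $V$, both with relation $\widehat\cB_a$. Now apply clause (Q) and Lemma~\ref{lem:hat}.

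If $T^0=\s{Eq}(A_0,a_0,b_0)$, then $T=\s{Eq}(A,a,b)$ with these erasures. The induction hypothesis for $A$ and clause (E) give the result.
\end{proof}

\paragraph{Canonicity.}
A \emph{clock context} $\Delta$ is a list of variables of type $\Clock$. For a formal term $M$ over $\Delta$, let $M[0]$ be the result of substituting $0$ for all these variables.

\begin{theorem}[Exact canonicity]\label{thm:canon}
Let $M,M',A$ be formal terms over a clock context $\Delta$. Let $\Lat{}^*=\Lat{k_1}\cdots\Lat{k_r}$, where $r\geq0$ and $k_1,\dots,k_r$ are variables of $\Delta$, not necessarily distinct.
\begin{enumerate}
\item For every $A$: if $\Delta\vDash M\doteq M'\in\Lat{}^*A$, then $\vDash M[0]\doteq M'[0]\in A[0]$.
\item If $A[0]$ is standard, then
\[
\Delta\vDash M\doteq M'\in\Lat{}^*A\quad\text{if and only if}\quad (M[0],M'[0])\in|A[0]|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, take $W=\F[x]/(x^{r+1})$, and let $\gamma$ assign $x$ to every variable. By Lemma~\ref{lem:later}, $W$ forces $E(A\gamma,A\gamma;M\gamma,M'\gamma)$ beneath $r$ copies of $\lat{x}$. For $j\geq1$, a tick of $x$ takes $\F[x]/(x^{j+1})$ to $\F[x]/(x^j)$. Thus $\F$ forces $E(A[0],A[0];M[0],M'[0])$. Since $\F$ is initial, every world forces it.

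The forward implication of part 2 follows from part 1 and Lemma~\ref{lem:transfer}. Conversely, related instantiations of $\Delta$ at a world $W$ are equal tuples $\gamma$ of clock constants. The erasures of $A\gamma,M\gamma,M'\gamma$ are $A[0],M[0],M'[0]$. Lemma~\ref{lem:transfer} therefore gives $E(A\gamma,A\gamma;M\gamma,M'\gamma)$ at $W$. The delays are added by (L1) and Lemma~\ref{lem:later}.
\end{proof}

\begin{corollary}
If $\Delta\vDash M\in\Lat{}^*\s{Bool}$, there is one boolean to which $M$ evaluates under every instantiation of its clocks. The same holds for $\s{Nat}$ and numerals. No $M$ satisfies $\Delta\vDash M\in\Lat{}^*\s{Void}$.
\end{corollary}

\begin{proof}
By the theorem, $M[0]$ is convertible to a boolean or numeral. By Lemma~\ref{lem:prog}(3), every instance of $M$ is convertible to the same one. It is a normal form, so evaluation reaches it. Lastly, $|\s{Void}|$ is empty.
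\end{proof}

\subsection{Validated rules}\label{sec:rules}

We suppress an ambient context $\Gamma$, and assume throughout that $K,L\in\Clock$. Bound variables are fresh for terms outside their scope. A type $Q(x:A)B$ is \emph{well formed} when $A\in\U_i$ and $x:A\vDash B\in\U_i$. For a context extension $\Theta$, we write $\Lat{k}\Theta$ for the result of applying $\Lat{k}$ to each of its types.

\begin{theorem}\label{thm:rules}
The following rules are valid.

\smallskip\noindent\emph{Structure.} Hypothesis, weakening, exchange of independent hypotheses, substitution, symmetry and transitivity; replacement of any term by a convertible one; and replacement of the type $A$ of a judgment by $A'$ when $A\doteq A'\in\U_i$.

\smallskip\noindent\emph{Formation.} The base types lie in every $\U_i$. If $j<i$, then $\U_j\in\U_i$ and $\U_j$ is included in $\U_i$. If $A\doteq A'\in\U_i$ and $x:A\vDash B\doteq B'\in\U_i$, then $Q(x:A)B\doteq Q(x:A')B'\in\U_i$. Likewise $\s{Eq}$ takes equal types and equal members to equal types.

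\smallskip\noindent\emph{Elements.} The constructors of $\s{Unit}$, $\s{Bool}$ and $\s{Nat}$ have their expected types. We have $0\in\Clock$, and multiplication is a commutative, associative operation on $\Clock$. Well-formed $\Pi$-, $\Sigma$- and $\isect$-types have their usual introduction and elimination rules.

\smallskip\noindent\emph{Delays.}
\[
\begin{array}{lrcl}
\textup{(Univ)}& A\doteq A'\in\Lat{K}\U_i&\Longleftrightarrow&\Lat{K}A\doteq\Lat{K}A'\in\U_i\\[2pt]
\textup{(Next)}& M\doteq M'\in A&\Longrightarrow& M\doteq M'\in\Lat{K}A\\[2pt]
\textup{(Fix)}& x:\Lat{K}A\vDash M\doteq M'\in A&\Longrightarrow&\fix x.M\doteq\fix x.M'\in A\\[2pt]
\textup{(Shift)}& k:\Clock,\Theta\vDash M\doteq M'\in A&\Longleftrightarrow&k:\Clock,\Lat{k}\Theta\vDash M\doteq M'\in\Lat{k}A
\end{array}
\]

\noindent\emph{Equations.} Each of the following holds in $\U_i$.
\begin{enumerate}
\item $\Lat{K}Q(x:A)B\doteq Q(x:\Lat{K}A)\Lat{K}B$ for $Q\neq\s W$, given $A\in\Lat{K}\U_i$ and $x:\Lat{K}A\vDash B\in\Lat{K}\U_i$.
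\item $\Lat{K}Q(k:\Clock)B\doteq Q(k:\Clock)\Lat{K}B$ for $Q\in\{\Pi,\isect\}$, given $k:\Clock\vDash B\in\Lat{K}\U_i$.
\item $\Lat{K}\s{Eq}(A,M,N)\doteq\s{Eq}(\Lat{K}A,M,N)$, given $A\in\Lat{K}\U_i$ and $M,N\in\Lat{K}A$.
\item $\Lat{K}\Lat{L}A\doteq\Lat{K\cdot L}A$, given $A\in\Lat{K\cdot L}\U_i$.
\item $\isect k.A\doteq A$, given $A\in\U_i$ with $k$ not free in $A$.
\item $\isect k.\Lat{k}A\doteq\isect k.A$, given $\isect k.A\in\U_i$.
\item $\Sigma(x:\isect k.A)\isect k.B\doteq\isect k.\Sigma(x:A)B$, given that $\Sigma(x:A)B$ is well formed under $k:\Clock$.
\item $\isect k.\,\fix X.\,\Sigma(x:A)(B\to\Lat{k}X)\doteq\s M(x:A)B$, given that the right side is well formed and $k,X$ are fresh.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $M\doteq M'\in A$ is valid and $\gamma\sim\gamma'$. Applying the judgment also to $\gamma\sim\gamma$ and $\gamma'\sim\gamma'$ shows that
\begin{equation}\label{eq:four}
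M\gamma,\ M'\gamma,\ M\gamma',\ M'\gamma'\ \text{ are pairwise related by }\sem{A\gamma}=\sem{A\gamma'}.
\end{equation}
In particular $K\gamma$ and $K\gamma'$ are the same clock $\kappa$.

\emph{Structure.} Hypothesis, weakening and exchange follow from the definition of $\sim$. Conversion holds because programs are taken modulo $\equiv$. Symmetry, transitivity and replacement of types follow from \eqref{eq:four}. To substitute $N\doteq N'\in A$ into a judgment under $x:A$, apply that judgment to $(\gamma,N\gamma)\sim(\gamma',N\gamma')$ for the equality of types, and to $(\gamma,N\gamma)\sim(\gamma',N'\gamma')$ for the equality of members.

\emph{Formation.} The rules for base types and universes hold by the definition of $\tau_i$. For $Q$, \eqref{eq:four} gives $A\gamma\approx_iA\gamma'\approx_iA'\gamma'$. If $\sem{A\gamma}(a,a')$, the four tuples formed from $\gamma$ or $\gamma'$ and $a$ or $a'$ are pairwise related. So the corresponding instances of $B$ and $B'$ are all related by $\approx_i$. By Lemma~\ref{lem:inv}, both sides are types with the same relation. The rule for $\s{Eq}$ follows from \eqref{eq:four} and Lemma~\ref{lem:inv}(2).

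\emph{Elements.} The rules for base types follow from (B). In the remaining rules, the required equality of types comes from formation or substitution. For the introduction of $\Pi$ and $\isect$, any $a,a'$ related by $\sem{A\gamma}$ give $(\gamma,a)\sim(\gamma',a')$. The premise at this pair is the condition defining $\Pi(\cA,\cB)$ or $\isect(\cA,\cB)$. Elimination instantiates that condition. The rules for $\Sigma$ introduce and eliminate the conjunction defining $\Sigma(\cA,\cB)$.

\emph{Delays.} By Lemma~\ref{lem:later}, both sides of (Univ) assert $\lat{\kappa}(A\gamma\approx_iA'\gamma')$ for all $\gamma\sim\gamma'$. The same lemma and (L1) give (Next).

For (Fix), let $u=(\fix x.M)\gamma$ and $u'=(\fix x.M')\gamma'$, and let $\phi$ be $E(A\gamma,A\gamma';u,u')$. If $\lat{\kappa}\phi$, then $(\gamma,u)\sim(\gamma',u')$ by Lemma~\ref{lem:later}. The premise then yields $\phi$, because $u=M(\gamma,u)$ and $u'=M'(\gamma',u')$. Apply (L5).

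For (Shift), fix $\gamma\sim\gamma'$. The left side asserts $\forall\kappa.\,\phi(\kappa)$, where $\phi(\kappa)$ says that related instantiations of $\Theta$ satisfy the conclusion. By Lemma~\ref{lem:later}, (L1) and induction on $\Theta$, two tuples are related in $\Lat{\kappa}\Theta$ iff they are related in $\Theta$ under $\lat{\kappa}$. So by Lemma~\ref{lem:later}, (L2) and (L3), the right side asserts $\forall\kappa.\,\lat{\kappa}\phi(\kappa)$. These are equivalent by (L1) and (L6).

\emph{Equations.} In each equation $T\doteq T'$, we have $T'\in\U_i$ by the premises, formation and (Univ). It therefore suffices to prove $T\gamma\approx_iT'\gamma$ whenever $\gamma\sim\gamma$. We suppress $\gamma$, write $B_a$ for the instance of $B$ at $a$, and use Lemma~\ref{lem:inv} freely.

(1) The premises give $\lat{\kappa}\Ty_i(A)$ and $\forall a,a'.\ \lat{\kappa}\sem A(a,a')\Rightarrow\lat{\kappa}(B_a\approx_iB_{a'})$. By (L1)--(L3), these amount to $\lat{\kappa}\Ty_i(Q(x:A)B)$. Hence the left side is a type, with relation $\lat{\kappa}Q(\sem A,a\mapsto\sem{B_a})$. By Lemmas~\ref{lem:comm} and~\ref{lem:per}, this is the relation of the right side.

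(2) Typehood and membership for $Q(k:\Clock)B$ are both universal quantifications over $\K$, so (L3) applies.

(3) The left side is a type by (L1). On both sides, two programs are related iff $\lat{\kappa}\sem A(M,N)$.

(4) Apply (L7) to $\Ty_i(A)$ and to $\sem A$.

(5) A constant family indexed by the inhabited object $\K$ has its value as intersection.

(6) The premise gives $\Ty_i(A_\kappa)$ for every $\kappa$, so the left side is a type by (L1). The relations agree by (L1) and (L6).

(7) If $a,a'$ are related in every $\sem{A_\kappa}$, then $B_{\kappa,a}\approx_iB_{\kappa,a'}$ for every $\kappa$. Thus the left side is a type. The relations agree because $\forall$ distributes over $\wedge$.

(8) We follow the argument of Atkey and McBride \cite{am}. By (Fix), (Univ) and formation, the body of the intersection lies in $\U_i$. Its relation $G_\kappa$ satisfies $G_\kappa=F(\lat{\kappa}G_\kappa)$, where $F$ is the operator of the family given by $A$ and $B$. Put $G=\bigcap_\kappa G_\kappa$. Since $F$ preserves inhabited intersections, (L1) and (L6) give $G=F(G)$. Now suppose $X\subseteq F(X)$. If $\lat{\kappa}(X\subseteq G_\kappa)$, then $X\subseteq\lat{\kappa}G_\kappa$, and so $X\subseteq F(X)\subseteq G_\kappa$. By (L5), $X\subseteq G$. Thus $G$ is the greatest fixed point of $F$.
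\end{proof}

\paragraph{Recovering the earlier rules.}
Translate a judgment of \cite{sh} with clocks $\Delta$ and variables $\Gamma$ into one with context $\Delta,\Gamma$, and read untyped conversion as $\equiv$. Their conversion is Kleene equivalence; ours is a congruence but does not identify all divergent programs. Each rule in their list of validated rules then follows from Theorem~\ref{thm:rules}, using exchange, formation and transitivity.

One premise needs a reading. Their two rules for delayed function and pair types print a hypothesis $x:A$, where $A$ occurs nowhere else in the rule. We take $A$ to be the delayed domain, as in equation (1), which is what the formation of the right side requires.

\subsection{Examples: streams at different rates}

For $u,u'\in\Prog(\F)$, let $u=_nu'$ mean that for each $j<n$, the programs $\fst(\s{snd}^j\,u)$ and $\fst(\s{snd}^j\,u')$ evaluate to the same boolean. Nothing is required of the other entries.

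\begin{proposition}
Let $a,b\geq1$, and let $M$ be a closed formal term. Then $\vDash M\in\isect k.\,(S_{k^a}\to S_{k^b})$ if and only if, for all $n\geq1$ and $u,u'\in\Prog(\F)$,
\[
u=_{\lceil n/a\rceil}u'\ \Rightarrow\ M\,u=_{\lceil n/b\rceil}M\,u'.
\]
\end{proposition}

\begin{proof}
By (Fix), $S_\kappa$ is a type for every $\kappa$. Let $n(\kappa)$ be the least $n$ with $\kappa^n=0$. It equals $1$ when $\kappa=0$, and otherwise decreases by one on passing to $W_\kappa$. Induction on $n(\kappa)$ shows that $W\Vdash\sem{S_\kappa}(u,u')$ iff $u^0=_{n(\kappa)}u'^0$. We have $n(\kappa^a)=\lceil n(\kappa)/a\rceil$, and every $n\geq1$ occurs as $n(x)$ in $\F[x]/(x^n)$. Unfolding the intersection and the function type gives the claim.
\end{proof}

For $a=b=1$ this is the causality condition \eqref{eq:causal}. For $a=1$ and $b=2$ it gives the type of $\s{evens}$ announced in Section~\ref{sec:prog}.

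\subsection{The two exceptions}

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Equation (1) of Theorem~\ref{thm:rules} for $Q=\s W$ would make $\s{Void}$ inhabited.
\item If standard types are allowed to include Allen's universes, both implications of Theorem~\ref{thm:canon}(2) fail, already at level $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, the type $T=\s{Void}\to\s{Void}$ relates all programs. Hence $\Lat{k}T\doteq T$, and $\s W(x:T)T\doteq\s{Void}$. The equation would give $\Lat{k}\s{Void}\doteq\s{Void}$, and then $\fix x.x\in\s{Void}$ by (Fix).

For part 2, consider
\[
C:=\Pi(X:\U_0)\ \s{Sub}(u:\s{Unit})\ \Sigma(b:\s{Bool})\ \s{if}(b;X;X\to\s{Void}).
\]
In Allen's semantics, $\lambda X.\star$ inhabits $C$ by excluded middle. In ours, $C$ is empty at every world. Indeed, every world maps to $\F[x]/(x^2)$. There the type $X=\Lat{x}\s{Void}$ has no inhabitant, and neither does $X\to\s{Void}$, since $X$ becomes inhabited at $\F$. Thus $C$ is inhabited only in Allen's semantics, and $C\to\s{Void}$ only in ours.
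\end{proof}

\section{Survey of Related Work}

\subsection{Clocks as names}\label{sec:names}

In the model of \cite{sh}, a world is a nonempty finite set of names, each with a natural number of remaining ticks. Passing to a future world may lower these numbers, add names and identify names. The formula $\lat{\kappa}\phi$ holds if $\kappa$ has no ticks left, or if $\phi$ holds after its number is lowered by one. Lowering a number identifies no names, so this model satisfies
\begin{equation}\label{eq:timeless}
\lat{\kappa}(\kappa=\kappa')\ \Rightarrow\ \lat{\kappa}\bot\vee\kappa=\kappa'.
\end{equation}
The same is true of the closely related models of \cite{bm,mmv}, and of their extension to larger ordinals \cite{mog}.

\begin{proposition}
In any topos with an object $\K$ and modalities satisfying (L2), (L5), (L6) and \eqref{eq:timeless}, the object $\K$ is empty.
\end{proposition}

\begin{proof}
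Fix $\kappa_0:\K$ and assume $\lat{\kappa_0}\bot$. For any $\kappa$, the formula $\lat{\kappa}(\kappa=\kappa_0)$ implies $\lat{\kappa}\bot$ in both cases of \eqref{eq:timeless}. By (L2) we have $\lat{\kappa}(\kappa\neq\kappa_0)$ for every $\kappa$, and (L6) gives $\kappa_0\neq\kappa_0$. We have proved $\lat{\kappa_0}\bot\Rightarrow\bot$, so (L5) gives $\bot$.
\end{proof}

Thus (L2), the fifth principle listed in Section 3.1 of \cite{sh}, fails in all these models. The failure is visible in types. Take
\[
A=\Lat{k'}\s{Void}\to\Lat{k}\s{Void},\qquad B=\Lat{k}\s{Void}.
\]
In the semantics of \cite{sh}, two programs are related in $A$ exactly when $p:=(\lat{\kappa'}\bot\Rightarrow\lat{\kappa}\bot)$ holds, and in $B$ exactly when $q:=\lat{\kappa}\bot$ holds. The formula $p$ holds at a world iff $\kappa=\kappa'$ or $\kappa$ has no ticks left. Consider the world with two names, where $\kappa$ has two ticks and $\kappa'$ has one.
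\begin{itemize}
\item It forces $\lat{\kappa}p\Rightarrow\lat{\kappa}q$. In a future world where $\kappa$ has at most one tick, $\lat{\kappa}q$ holds. In one where $\kappa$ still has two, the names are distinct and $\lat{\kappa}p$ fails.
\item It does not force $\lat{\kappa}(p\Rightarrow q)$. After a tick, the names can be identified with one tick remaining, which makes $p$ true and $q$ false.
\end{itemize}
Hence $\Lat{k}A\to\Lat{k}B$ is inhabited at this world and $\Lat{k}(A\to B)$ is not. This refutes their rule \texttt{Later.preserves\_pi} in their model.

\paragraph{Discussion.}
The proof of (L2) in \cite{sh} gives a tick back to $\kappa$ in a future world. This need not define a morphism if $\kappa$ has meanwhile been identified with another name. Their Coq development takes the principles of the topos as axioms, so it would not detect the problem. Theorem~\ref{thm:laws} shows that the listed principles are nevertheless consistent.

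\subsection{Other canonicity theorems}

Clocked Type Theory \cite{bgm} has canonicity and strong normalization, but its operational theory does not include clock irrelevance. Its denotational model \cite{mmv} validates irrelevance by indexing universes with sets of clocks, following \cite{bm}. Clocked Cubical Type Theory \cite{kmv} has univalence, higher inductive types and unindexed universes, and treats irrelevance as a property of certain types. Gratzer and Birkedal \cite{gb} prove a guarded canonicity theorem for a theory without clock quantifiers, and show that L\"ob induction obstructs decidable type checking.

\paragraph{Discussion.}
Those theories type their programs intrinsically. Ours is extensional and makes no claim to decidability. In exchange it has irrelevance for all types and the equations of Theorem~\ref{thm:rules}, and its canonicity theorem characterizes the inhabitants of higher types.

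\subsection{Conservativity, transfinite indices and time warps}

M{\o}gelberg \cite{mog} observes that the presheaf model of Clocked Type Theory is conservative over the set-theoretic model. Lemma~\ref{lem:transfer} is an operational counterpart of that observation. His transfinite models commute clock quantification with certain existential quantifiers. We instead retain (L4), which is known to conflict with the existential property sought in transfinite step-indexing \cite{tiris}. Guatto \cite{guatto} expresses rates of consumption and production by time warps in a simply typed calculus. Multiplication of clocks gives some of that expressiveness in the presence of dependent types.

\section{Perspective and Future Work}

Replacing clock names by infinitesimals makes forcing compatible with a delay that commutes with implication. This supports a computational type theory with simple universes, clock irrelevance and exact canonicity at all standard types.

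\paragraph{Denotational semantics.}
We have used only the logical modality of $\mathcal S$. The quotient $W\mapsto W_\kappa$ also defines a delay on families of presheaves. We have not studied whether it supports the calculus of ticks of \cite{bgm}.

\paragraph{The algebra of clocks.}
Our language exposes multiplication of clocks but not their addition. It remains to be seen whether addition has a use in programming, and whether the propositional logic of $\mathcal S$ has a simple complete axiomatization.

\appendix

\section{Semantic Universe}\label{app}

\subsection{Kripke--Joyal semantics}

We use the standard forcing clauses for functor categories \cite{mm}. Conjunction, disjunction and existential quantification are evaluated at the current world $W$. Implication and universal quantification range over all maps $W\to V$. To validate a universally quantified implication, it suffices to check it at each world separately. We suppress the transport of parameters along maps.

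The clause for $\lat{\kappa}$ is stable under each $f:W\to V$. If $f\kappa\neq0$, then $\kappa\neq0$ and $f(\Ann(\kappa))\subseteq\Ann(f\kappa)$. Thus $W\to V\to V_{f\kappa}$ factors through $W_\kappa$. The clause therefore defines a subobject of $\K\times\Omega$, that is, a morphism $\K\times\Omega\to\Omega$.

\subsection{Semantic lemmas}

The essential fact is that every future of the world after a tick is itself the result of a tick.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\kappa\in\mathfrak m_W$ be nonzero, and let $g:W_\kappa\to S$ be a map of Weil algebras. There are a map $f:W\to V$ with $f\kappa\neq0$ and an isomorphism $V_{f\kappa}\cong S$ such that:
\begin{enumerate}
\item the composite $W\to V\to V_{f\kappa}\cong S$ equals $W\to W_\kappa\to S$;
\item the map $V\to V_{f\kappa}\cong S$ has a section which is a map of Weil algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
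The algebra $R=W\otimes_\F S$ is a Weil algebra. Let $\pi:R\to S$ be the surjection $w\otimes s\mapsto g([w])\,s$, and let $J$ be its kernel. Tensoring over a field preserves kernels, so the annihilator of $\kappa$ in $R$ is $\Ann(\kappa)\otimes S$. This is contained in $J$.

Put $V=R/\kappa J$, which is a Weil algebra because $\kappa J$ is a proper ideal, and let $f(w)=[w\otimes1]$. For $r\in R$,
\[
\kappa r\in\kappa J\iff r\in J+(\Ann(\kappa)\otimes S)\iff r\in J.
\]
Since $1\notin J$, we have $f\kappa\neq0$. The annihilator of $f\kappa$ is $J/\kappa J$, so $\pi$ induces an isomorphism $V_{f\kappa}\cong S$. Property 1 holds by the definition of $\pi$. The section in property 2 is $s\mapsto[1\otimes s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
We work at a world $W$.

(L1) These statements are immediate when $\kappa=0$. Otherwise they follow from the stability of forcing along $W\to W_\kappa$ and from the clauses for $\wedge$ and $\vee$. For monotonicity, $\phi\Rightarrow\psi$ gives $\phi=\phi\wedge\psi$, and so $\lat{\kappa}\phi=\lat{\kappa}\phi\wedge\lat{\kappa}\psi$.

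(L2) The forward implication follows from (L1). Conversely, suppose $W\Vdash\lat{\kappa}\phi\Rightarrow\lat{\kappa}\psi$, with $\kappa\neq0$. Let $g:W_\kappa\to S$ satisfy $S\Vdash\phi$, and take $V$ from Lemma~\ref{lem:lift}. Then $V\Vdash\lat{\kappa}\phi$. Hence $V\Vdash\lat{\kappa}\psi$, which says $S\Vdash\psi$. Thus $W_\kappa\Vdash\phi\Rightarrow\psi$.

(L3) The forward implication is monotonicity. Conversely, suppose $W\Vdash\forall y.\,\lat{\kappa}\phi(y)$, with $\kappa\neq0$. Given $g:W_\kappa\to S$ and $y\in Y(S)$, take $V$ from Lemma~\ref{lem:lift}. Let $y'\in Y(V)$ be the image of $y$ under the section. Then $V\Vdash\lat{\kappa}\phi(y')$, which says $S\Vdash\phi(y)$.

(L4) The backward implication is monotonicity. For the forward one, any element of $Y(W)$ is a witness when $\kappa=0$. Otherwise lift a witness along the surjection $Y(W)\to Y(W_\kappa)$.

(L5) We use induction, over all worlds, on the least $n$ with $\kappa^n=0$. Suppose $W\Vdash\lat{\kappa}\phi\Rightarrow\phi$. If $\kappa=0$, then $W\Vdash\lat{\kappa}\phi$. Otherwise $\kappa^{n-1}\in\Ann(\kappa)$, so the induction hypothesis applies at $W_\kappa$. It gives $W_\kappa\Vdash\phi$, and again $W\Vdash\lat{\kappa}\phi$. In either case $W\Vdash\phi$.

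(L6) Suppose $W\Vdash\forall\kappa.\,\lat{\kappa}\phi(\kappa)$. Let $f:W\to V$ and $c\in\mathfrak m_V$, and choose $n\geq1$ with $c^n=0$. In $V'=V[x]/(x^{n+1})$, the clock $x$ is nonzero and has annihilator $(x^n)$. The hypothesis at $V'$ therefore gives $V[x]/(x^n)\Vdash\phi(x)$. The $V$-algebra map $x\mapsto c$ takes this world to $V$, and the resulting composite $W\to V$ is $f$. Hence $V\Vdash\phi(c)$.

(L7) If $\kappa=0$, both sides hold. Otherwise $\kappa'$ vanishes in $W_\kappa$ iff $\kappa\kappa'=0$, and in that case both sides hold. In the remaining case,
\[
(W_\kappa)_{\kappa'}\cong W/\{a\mid\kappa\kappa'a=0\}=W_{\kappa\kappa'}
\]
as algebras under $W$, so the two sides have the same forcing condition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{allen} S.~F. Allen. \emph{A Non-Type-Theoretic Semantics for Type-Theoretic Language}. PhD thesis, Cornell University, 1987.
\bibitem{am} R.~Atkey and C.~McBride. Productive coprogramming with guarded recursion. ICFP, 2013.
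\bibitem{bgm} P.~Bahr, H.~B. Grathwohl and R.~E. M{\o}gelberg. The clocks are ticking: no more delays! LICS, 2017.
\bibitem{bmss} L.~Birkedal, R.~E. M{\o}gelberg, J.~Schwinghammer and K.~St{\o}vring. First steps in synthetic guarded domain theory: step-indexing in the topos of trees. \emph{Logical Methods in Computer Science} 8(4), 2012.
\bibitem{bm} A.~Bizjak and R.~E. M{\o}gelberg. Denotational semantics for guarded dependent type theory. \emph{Mathematical Structures in Computer Science} 30(4), 2020.
\bibitem{gb} D.~Gratzer and L.~Birkedal. A stratified approach to L\"ob induction. FSCD, 2022.
\bibitem{guatto} A.~Guatto. A generalized modality for recursion. LICS, 2018.
\bibitem{klop} J.~W. Klop. \emph{Combinatory Reduction Systems}. Mathematical Centre Tracts 127, 1980.
\bibitem{kock} A.~Kock. \emph{Synthetic Differential Geometry}. Second edition, Cambridge University Press, 2006.
\bibitem{kopylov} A.~Kopylov. \emph{Type Theoretical Foundations for Data Structures, Classes, and Objects}. PhD thesis, Cornell University, 2004.
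\bibitem{kmv} M.~B. Kristensen, R.~E. M{\o}gelberg and A.~Vezzosi. Greatest HITs: higher inductive types in coinductive definitions via induction under clocks. LICS, 2022.
\bibitem{mm} S.~Mac Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.
\bibitem{mmv} B.~Mannaa, R.~E. M{\o}gelberg and N.~Veltri. Ticking clocks as dependent right adjoints: denotational semantics for clocked type theory. \emph{Logical Methods in Computer Science} 16(4), 2020.
\bibitem{mog} R.~E. M{\o}gelberg. Multi-clocked guarded recursion beyond $\omega$. TYPES 2025; arXiv:2512.11361.
\bibitem{nakano} H.~Nakano. A modality for recursion. LICS, 2000.
\bibitem{tiris} S.~Spies, L.~G\"aher, D.~Gratzer, J.~Tassarotti, R.~Krebbers, D.~Dreyer and L.~Birkedal. Transfinite Iris: resolving an existential dilemma of step-indexed separation logic. PLDI, 2021.
\bibitem{sh} J.~Sterling and R.~Harper. Guarded computational type theory. LICS, 2018. References are to the extended version, arXiv:1804.09098.
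\end{thebibliography}

\end{document}
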